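\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\PSLtwoR}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\PSLtwoZ}{\mathrm{PSL}(2,\mathbb{Z})}
\newcommand{\PGLplus}{\mathrm{PGL}^{+}(2,\mathbb{Q})}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Pseudomodular jigsaw groups]{Deep jigsaws and families of pseudomodular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lou, Tan and Vo proved that every integral jigsaw set yields infinitely many
commensurability classes of pseudomodular groups. We give a short elementary
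proof. A single pseudo-euclidean algorithm shows both that every rational
number is a cusp and that the denominators of traces grow slowly. The rate of
growth is a commensurability invariant. It is zero for the modular group, while
for our groups it is positive and tends to zero. The proof uses neither
Margulis's commensurator theorem nor any classification of arithmetic jigsaws.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Long and Reid \cite{LR} discovered lattices in $\PGLplus$ which have cusp set
$\QQ\cup\{\infty\}$ but are not commensurable with $\PSLtwoZ$, and so are not
arithmetic. They called such lattices \emph{pseudomodular}, and asked whether
they form infinitely many commensurability classes. Lou, Tan and Vo \cite{LTV1}
showed that they do, by assembling fundamental polygons (\emph{jigsaws}) from
marked ideal triangles (\emph{tiles}) taken from one of the sets $\SSS(1,2)$ and
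$\SSS(1,3)$. Galaz-Garc\'ia \cite{Gar} treated $\SSS(1,4)$. The sequel
\cite{LTV2} extended the result to all integral jigsaw sets, and this is the
theorem that we reprove. Definitions are given in section \ref{s:jigsaws};
commensurability is always understood up to conjugation.

\begin{thm}\label{thm:main}{\rm (\cite[Theorems 1.4 and 5.1]{LTV2})}
Let $s\ge2$ and let $1<n_2<\cdots<n_s$ be integers. The pseudomodular
$\SSS(1,n_2,\ldots,n_s)$-jigsaw groups fall into infinitely many
commensurability classes.
\end{thm}

The proof in \cite{LTV2} has three separate parts. The cusp set is found by
covering $\RR$ with the killer intervals of \cite{LR}, after attaching a Farey
block to each tile of type $n>1$. Non-arithmeticity comes from a case analysis of
congruences, which is carried out for $s=2$ and left to the reader for $s>2$.
Finally, the groups are distinguished by Margulis's theorem \cite{Mar} and a
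study of the self-tangencies of the maximal horocycle, an argument which
\cite{LTV1} attributes to Leininger.

We keep the killer intervals and the Farey blocks, but take the blocks much
larger than the cusp set requires. The descent on denominators then also bounds
determinants, and this bound replaces the third part. The second part shrinks to
the computation of one trace.

For $\gamma\in\PGLplus$, let $\delta(\gamma)$ be the denominator of
$(\tr\gamma)^2/\det\gamma$ in lowest terms, and let $\ell(\gamma)$ be the
hyperbolic translation length. For a lattice $\Gamma<\PGLplus$ put
\begin{equation}\label{eqn:sigma}
\sigma(\Gamma):=\sup\left\{\frac{\log\delta(\gamma)}{\ell(\gamma)}
\;\Big|\;\gamma\in\Gamma,\ \ell(\gamma)>0\right\}.
\end{equation}
This is a commensurability invariant (Lemma \ref{lem:invariant}), and
$\sigma(\PSLtwoZ)=0$. Theorem \ref{thm:main} is therefore a consequence of:

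\begin{thm}\label{thm:sigma}
For every integral jigsaw set $\SSS=\SSS(1,n_2,\ldots,n_s)$ and every $m\in\NN$,
there is an $\SSS$-jigsaw group $\Gamma$ with cusp set $\QQ\cup\{\infty\}$ and
\[0<\sigma(\Gamma)\le 1/m.\]
\end{thm}

\noindent\emph{Remarks:}
\begin{itemize}
\item Denominators have been used before to separate rational Fuchsian groups.
Norfleet \cite{Nor}, following related work of Vinberg, varies the primes $p$
for which the group has no fixed point on the $p$-adic tree. For a fixed jigsaw
set only the divisors of $n_2\cdots n_s$ can occur in $\delta$, so we measure a
rate instead. Suprema of ratios of lengths such as \eqref{eqn:sigma} are
familiar from Thurston \cite{Thu}. One may view $\sigma$ as an analogue, at the
finite places, of the stretch of a semi-arithmetic group \cite{BCDT}.
\item The argument of \cite{LTV2} also shows that its examples are maximal
lattices. That is not part of Theorem \ref{thm:main}, and we do not prove it for
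ours. No result of \cite{LR,LTV1,LTV2} is used below. We rely on Poincar\'e's
polygon theorem, Dirichlet's approximation theorem and the elementary properties
of the Farey tessellation.
\end{itemize}

Section \ref{s:jigsaws} constructs the jigsaws. Section \ref{s:killer} gives the
pseudo-euclidean algorithm, and section \ref{s:PMG} deduces the two bounds on
$\sigma$ and the theorems.

\section{Jigsaws and integral jigsaw groups}\label{s:jigsaws}

\subsection{Basic definitions}
We regard $\PSLtwoR$ as the group of real matrices of positive determinant
modulo scalars, and $\PGLplus$ as the subgroup given by rational matrices. Two
lattices are \emph{commensurable} if they have finite index subgroups which are
conjugate in $\mathrm{PGL}(2,\RR)$. The following terminology is from
\cite{LTV1,LTV2}.

\begin{defn}(Tiles, jigsaws and jigsaw groups).
For $n\in\NN$, the \emph{tile} $\triangle^{(n)}$ is the ideal triangle
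$(\infty,-1,0)$ whose sides $[\infty,-1]$, $[-1,0]$, $[0,\infty]$ carry the
labels $1$, $1/n$, $n$ and the marked points
\[-1+i,\qquad \frac{-n+i\sqrt n}{n+1},\qquad i\sqrt n.\]
The \emph{integral jigsaw set} $\SSS=\SSS(1,n_2,\ldots,n_s)$ consists of
$\triangle^{(1)},\triangle^{(n_2)},\ldots,\triangle^{(n_s)}$. An
\emph{$\SSS$-jigsaw} is an ideal polygon $J$ made of copies of these tiles, each
occurring at least once, glued along equally labelled sides so that the marked
points agree. The \emph{jigsaw group} $\Gamma_J$ is generated by the
$\pi$-rotations about the marked points on the boundary of $J$.
\end{defn}

The $\pi$-rotations about the three marked points of $\triangle^{(n)}$ are
\[
\iota_1=\begin{pmatrix}-1&-2\\1&1\end{pmatrix},\qquad
\iota_2=\begin{pmatrix}-n&-n\\n+1&n\end{pmatrix},\qquad
\iota_3=\begin{pmatrix}0&-n\\1&0\end{pmatrix}.
\]
Although $\iota_2$ and $\iota_3$ have determinant $n$, their product is
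$-n\left(\begin{smallmatrix}n+1&n\\1&1\end{smallmatrix}\right)$. Thus $\iota_1$
and $\iota_3\iota_2$ both lie in $\PSLtwoZ$ and send $-1$ to $\infty$:
\begin{equation}\label{eqn:cross}
\iota_1(z)=-1-\frac1{z+1},\qquad \iota_3\iota_2(z)=n+1-\frac1{z+1}.
\end{equation}

\subsection{Farey blocks and deep jigsaws}\label{ss:deep}
The triangles of the Farey tessellation, marked at the $\PSLtwoZ$-orbit of $i$,
are copies of $\triangle^{(1)}$. A \emph{Farey polygon} is an ideal polygon made
of finitely many of them. For an integer $Q\ge2$, the \emph{Farey block} $B_Q$ is
the ideal polygon with vertices
\[-q/p,\qquad 0\le p\le q\le Q,\quad \gcd(p,q)=1.\]
These are the images under $z\mapsto-1/z$ of the Farey series of order $Q$, whose
consecutive terms are Farey neighbors. Hence $B_Q$ is a Farey polygon. It lies to
the left of its side $[-1,\infty]$, and $\triangle^{(n)}$ fits on the right of
this side.

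\begin{defn}(Deep jigsaws).
A jigsaw $J$ is \emph{$Q$-deep} if it is obtained from a Farey polygon $P$,
having $\infty$ as a vertex, by attaching to some of the sides of $P$ one tile
each (an \emph{ear}), and every ear has the form $A\triangle^{(n)}$ with
\[n>1,\qquad A\in\PSLtwoZ,\qquad AB_Q\subset P.\]
\end{defn}

For every $\SSS$ and $Q$ there is a $Q$-deep $\SSS$-jigsaw. Take a copy of
$B_Q\cup\triangle^{(n)}$ for each $n=n_2,\ldots,n_s$, and glue these copies in a
chain along free sides of the blocks. Each block has at least two free sides,
all labelled $1$. Now place one $\triangle^{(1)}$ tile at $(\infty,-1,0)$. All
the $\triangle^{(1)}$ tiles then become Farey triangles, so each copy is put in
position by an element of $\PSLtwoZ$.

\subsection{Basic properties}
We use the following case of Poincar\'e's polygon theorem \cite[\S9.8]{Bea}.
\emph{Let $J$ be an ideal polygon with vertices $v_0,\ldots,v_k,v_{k+1}=v_0$ in
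cyclic order, and let $\rho_j$ be the $\pi$-rotation about a point of
$[v_j,v_{j+1}]$. If $\rho_k\cdots\rho_0$ is parabolic, then the $\rho_j$
generate a discrete group with fundamental domain $J$, in which the stabilizer
of $v_0$ is generated by $\rho_k\cdots\rho_0$.}

For a $Q$-deep jigsaw $J$, write $\Gamma=\Gamma_J$ and
$\Gamma_1=\Gamma\cap\PSLtwoZ$.

\begin{lem}\label{lem:basic}
The group $\Gamma$ is a lattice in $\PGLplus$, and its stabilizer of $\infty$ is
generated by a non-trivial integer translation. Every vertex of $P$ lies in the
$\Gamma_1$-orbit of $\infty$.
\end{lem}

\begin{proof}
Walk once counterclockwise around $P$, starting at $\infty$. Each side runs from
$A(-1)$ to $A(\infty)$ for a unique $A\in\PSLtwoZ$. If it has no ear, it
contributes the generator $A\iota_1A^{-1}$ to $\Gamma$. If it has one, it
contributes $A\iota_2A^{-1}$ and then $A\iota_3A^{-1}$. In particular
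$\Gamma<\PGLplus$. By \eqref{eqn:cross}, the element $A\iota_1A^{-1}$,
respectively $A\iota_3\iota_2A^{-1}$, lies in $\Gamma_1$ and takes the first
endpoint of the side to the second. This proves the last assertion.

It also shows that the product $\rho_k\cdots\rho_0$ of all the generators lies in
$\PSLtwoZ$ and fixes $\infty$, so it is an integer translation. It is not the
identity: by induction, $\rho_j\cdots\rho_0$ moves $J$ into the half-plane beyond
its side $[v_j,v_{j+1}]$. Poincar\'e's theorem now applies.
\end{proof}

\section{Killer intervals and a pseudo-euclidean algorithm}\label{s:killer}

From now on $m\in\NN$ is fixed, $N:=n_s$, and $J$ is a $Q$-deep $\SSS$-jigsaw with
\[Q=N^{m+1}.\]

\subsection{Killer intervals}
An integer matrix with bottom row $(c,d)$ lowers the denominator of a rational
number $x$ whenever $|cx+d|<1$. This inequality defines the killer intervals of
Long and Reid. Depth gives a stronger inequality, in which any determinant
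larger than one is paid for by a large gain.

\begin{lem}\label{lem:killer}
For every $x\in\RR$, some element of $\Gamma$ is given by an integer matrix $h$
whose bottom row $(c,d)$ and determinant satisfy
\[|cx+d|<(\det h)^{-m},\qquad 1\le\det h\le N.\]
\end{lem}

\begin{proof}
If an integer $v$ lies in $\Gamma_1\infty$, an element of $\Gamma_1$ sending $v$
to $\infty$ has bottom row $\pm(1,-v)$. So we are done if there is such a $v$
with $|x-v|<1$.

Consider the Farey polygons $gP$, $g\in\Gamma_1$, which have $\infty$ as a vertex.
The two vertical sides of such a polygon lie over integers $a<b$. Every integer
in $[a,b]$ is one of its vertices, and so lies in $\Gamma_1\infty$. Since
$\Gamma_1$ contains a non-trivial translation, some of these polygons have
$a\le x$. Choose one of them with $a$ maximal. Replacing $J$ by $gJ$ does not
change $\Gamma$, and translating $J$ and $x$ by an integer changes neither
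$\det h$ nor $cx+d$. We may therefore assume that the chosen polygon is $P$ and
that $b=-1$.

If $x<0$, take $v=\lfloor x\rfloor$. Suppose that $x\ge0$. The side $[-1,\infty]$
of $P$ must have an ear, for otherwise $\iota_1\in\Gamma_1$ and $\iota_1P$ has
its left side over $-1$, contrary to the maximality of $a$. Thus the ear is some
$\triangle^{(n)}$ in its standard position, $B_Q\subset P$, and
$\iota_2,\iota_3\in\Gamma$. By \eqref{eqn:cross}, $\iota_3\iota_2P$ has its left
side over $n+1$, so maximality gives $x<n+1$. If $x>n$, take
$v=n+1=\iota_3\iota_2(\infty)$.

There remains $0\le x\le n$. By Dirichlet's theorem there are coprime integers
$p,q$ with $1\le q\le Q$ and $|qx/n-p|<1/Q$. This forces $0\le p\le q$, so $-q/p$
is a vertex of $B_Q$, hence of $P$. By Lemma \ref{lem:basic}, some $g\in\Gamma_1$
sends it to $\infty$, and we may take the bottom row of $g$ to be $(p,q)$. Then
$h=g\iota_3$ has determinant $n$ and bottom row $(q,-np)$, and
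\[|qx-np|<n/Q\le N^{-m}\le n^{-m}.\qedhere\]
\end{proof}

\subsection{The algorithm}

\begin{prop}\label{prop:euclid}
Every rational number $x$ with denominator $q\ge 1$ is sent to $\infty$ by an
element of $\Gamma$ given by an integer matrix of determinant at most
$Nq^{1/m}$. In particular, the cusp set of $\Gamma$ is $\QQ\cup\{\infty\}$.
\end{prop}

\begin{proof}
We use induction on $q$. Take $h$ from Lemma \ref{lem:killer}. If $h(x)=\infty$
we are done, as $\det h\le N$. Otherwise the denominator $q'$ of $h(x)$ satisfies
\[1\le q'\le q\,|cx+d|<q\,(\det h)^{-m}\le q.\]
By induction, $h(x)$ is sent to $\infty$ by an integer matrix $g$ representing an
element of $\Gamma$, with $\det g\le N(q')^{1/m}$. Then $gh(x)=\infty$ and
$\det(gh)\le Nq^{1/m}$.

Since $\infty$ is a cusp, so is every rational number. Conversely, the fixed
point of a parabolic element of $\PGLplus$ lies in $\QQ\cup\{\infty\}$.
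\end{proof}

\section{Pseudomodular groups from deep jigsaws}\label{s:PMG}

\subsection{A commensurability invariant}
Let $\gamma\in\PGLplus$, and let $\lambda^{\pm1}$, with $|\lambda|\ge1$, be the
eigenvalues of a real matrix of determinant one representing it. Then
\[t(\gamma):=\frac{(\tr\gamma)^2}{\det\gamma}=\lambda^2+\lambda^{-2}+2\in\QQ,
\qquad \ell(\gamma)=2\log|\lambda|,\]
and $\delta(\gamma)$ is the denominator of $t(\gamma)$.

\begin{lem}\label{lem:invariant}
For $k\in\NN$ we have $\delta(\gamma^k)=\delta(\gamma)^k$. Commensurable lattices
in $\PGLplus$ have the same value of $\sigma$.
\end{lem}

\begin{proof}
The number $t(\gamma^k)=\lambda^{2k}+\lambda^{-2k}+2$ is a monic integer
polynomial of degree $k$ in $t(\gamma)$, so its denominator is
$\delta(\gamma)^k$. As $\ell(\gamma^k)=k\ell(\gamma)$, the ratio
$\log\delta/\ell$ is unchanged by taking powers. It depends only on $t$, so it is
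also unchanged by conjugation. If two lattices are commensurable, every element
of either has a positive power conjugate into the other.
\end{proof}

\subsection{Denominators of traces in $\Gamma$}

\begin{prop}\label{prop:bounds}~
\begin{itemize}
\item[(a)] Every $\gamma\in\Gamma$ satisfies $\log\delta(\gamma)\le\ell(\gamma)/m$.
\item[(b)] Some $\gamma\in\Gamma$ has $\delta(\gamma)>1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\|\gamma\|\ge1$ be the operator norm of a determinant one representative
of $\gamma$. Choose an integer matrix for $\gamma$ with least possible determinant
$D$, and let $c$ be its lower left entry. Then $\delta(\gamma)\le D$ and
$|c|\le\sqrt D\,\|\gamma\|$. We claim that
\begin{equation}\label{eqn:det}
D\le N^2\|\gamma\|^{2/m}.
\end{equation}
If $c=0$, then $D=1$ by Lemma \ref{lem:basic}. Otherwise $\gamma(\infty)$ is a
rational number with denominator at most $|c|$. Let $g$ be the matrix given for
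it by Proposition \ref{prop:euclid}. Then $g\gamma$ fixes $\infty$, so it is an
integer translation. Multiplying by the adjugate of $g$ gives an integer matrix
for $\gamma$ with determinant $\det g$. Hence
\[D\le\det g\le N|c|^{1/m}\le N\sqrt D\,\|\gamma\|^{1/m},\]
which is \eqref{eqn:det}. Applying this to the powers of $\gamma$, we obtain
\[\delta(\gamma)^k=\delta(\gamma^k)\le N^2\|\gamma^k\|^{2/m}.\]
Take $k$th roots and let $k\to\infty$. Since $\|\gamma^k\|^{1/k}\to|\lambda|$, we
get $\delta(\gamma)\le|\lambda|^{2/m}=e^{\ell(\gamma)/m}$.

(b) After moving $J$ by an element of $\PSLtwoZ$, we may assume that one ear is
$\triangle^{(n)}$ in its standard position, where $n>1$. Then $\iota_3\in\Gamma$
and $B_Q\subset P$. Since $n\le Q$, the point $-n$ is a vertex of $P$, so some
$g\in\Gamma_1$ sends it to $\infty$. For some $a\in\ZZ$,
\[g=\begin{pmatrix}a&an-1\\1&n\end{pmatrix},\qquad
g\iota_3=\begin{pmatrix}an-1&-an\\n&-n\end{pmatrix}.\]
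The second matrix has determinant $n$ and trace congruent to $-1$ modulo $n$.
Hence $\delta(g\iota_3)=n$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:sigma} and \ref{thm:main}}
For each $m\in\NN$, let $J_m$ be the $N^{m+1}$-deep $\SSS$-jigsaw constructed in
subsection \ref{ss:deep}. By Lemma \ref{lem:basic} and Proposition
\ref{prop:euclid}, $\Gamma_{J_m}$ is a lattice in $\PGLplus$ with cusp set
$\QQ\cup\{\infty\}$. The element in Proposition \ref{prop:bounds}(b) has $\ell>0$
by part (a), so the two parts give
\[0<\sigma(\Gamma_{J_m})\le1/m.\]
This is Theorem \ref{thm:sigma}.

Since $\sigma(\PSLtwoZ)=0$, Lemma \ref{lem:invariant} shows that no
$\Gamma_{J_m}$ is commensurable with $\PSLtwoZ$, so all of them are
pseudomodular. The numbers $\sigma(\Gamma_{J_m})$ are positive and tend to zero,
so they take infinitely many values. By Lemma \ref{lem:invariant} again, the
groups $\Gamma_{J_m}$ lie in infinitely many commensurability classes. This is
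Theorem \ref{thm:main}. \qed

\end{document}
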